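\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\nabla\times}
\newcommand{\dvg}{\nabla\cdot}
\newcommand{\mL}{\mathcal L}
\newcommand{\mD}{\mathcal D}
\newcommand{\mG}{\mathcal G}
\newcommand{\mP}{\mathcal P}
\newcommand{\mR}{\mathcal R}
\newcommand{\mN}{\mathcal N}
\newcommand{\T}{\mathsf T}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[No finite set of illuminations is universal]{No finite set of illuminations is universal in thermo-acoustic tomography for Maxwell's equations}
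\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quantitative thermo-acoustic tomography seeks the refractive index and the conductivity of a body from the energy it absorbs under several microwave illuminations. We prove that no finite set of illuminations, however large, determines these coefficients in every smooth medium: each such set produces identical data for an infinite-dimensional family of media. This follows from an exact control theorem for Maxwell's equations. Any $J$ linearly independent illuminations generate any $J$ linearly independent solutions in a subdomain, up to one common constant, once the subdomain is surrounded by a suitable coating. The coating is smooth, isotropic, non-magnetic, absorbing and arbitrarily thin. The subdomain is a topological ball, with analytic boundary and coefficients analytic near that boundary.
\end{abstract}

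\maketitle

\section{Introduction}

In thermo-acoustic tomography (TAT), a microwave pulse heats a body, and the resulting expansion launches an ultrasound wave that is recorded outside. Inverting the wave equation gives the density of absorbed energy \cite{KK,SU}. This density mixes the electrical coefficients of the tissue with the unknown electric field. Separating the two is the quantitative step (QTAT), and is the subject of this paper.

QTAT is a hybrid inverse problem, and shares a basic difficulty with the other members of that class \cite{AC}. Reconstructions require interior fields in general position, and the illuminations known to produce such fields usually depend on the medium to be imaged. One would like to choose them in advance. This is possible for the planar conductivity equation \cite{AN}, and in several settings where the frequency can be varied \cite{A1}. For scalar equations, generic or random illuminations work in a given medium \cite{AC2,A2}. There are negative results for the conductivity equation in three dimensions. Capdeboscq \cite{Cap} ruled out uniform lower bounds on the Jacobian. Alberti, Bal and Di Cristo \cite{ABD} constructed, for any finite set of boundary values, a conductivity in which each solution has a critical point. Obstructions of this kind do not exclude uniqueness. In photo-acoustics, for instance, two illuminations chosen in advance give uniqueness and H\"older stability in spite of critical points \cite{ADFV}.

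The electric field in TAT solves
\begin{equation}\label{eq:max}
-\curl\curl E+(\omega^2n+i\omega\sigma)E=0\quad\text{in }\Omega,\qquad \nu\times E=f\quad\text{on }\partial\Omega,
\end{equation}
where $\omega$ is a fixed frequency, $n$ is the (squared) refractive index, $\sigma$ is the conductivity and $f$ is the illumination. The measured quantity is $H_f=\sigma|E|^2$ in $\Omega$. Scalar approximations were studied in \cite{BRUZ,AGJN,BU}. For the system \eqref{eq:max}, Bal and Zhou \cite{BZ} showed that four illuminations adapted to a background medium make the linearized problem for $(n,\sigma)$ elliptic. They deduced local uniqueness and stability whenever the linearization is injective.

We prove that the dependence on the medium cannot be removed by adding illuminations, even if one asks only for uniqueness. Given any finite-dimensional space of illuminations, there are smooth media with the same $H_f$ for every $f$ in that space, whose conductivities differ in a ball by any prescribed radial anomaly (Theorem~\ref{thm:qtat}). The reason is a general property of \eqref{eq:max}: by changing the medium in a thin shell, one can convert $J$ given illuminations \emph{exactly} into $J$ given fields inside the shell, up to a common constant (Theorem~\ref{thm:main}).

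Universal mode converters have been designed in optics, in models made of phase masks or networks of interferometers \cite{Mor,Mil}. For the Helmholtz equation, Bonnet-Ben Dhia, Chesnel and Nazarov \cite{BCN} cancel finitely many values of the far field by a choice of index. The closest exact result we know of is due to Diao, Dong, Fei and Liu \cite{DDFL}, who construct planar scalar scatterers that are transparent to finitely many plane waves. In Theorem~\ref{thm:main} the equation is the full Maxwell system, the medium is smooth, and both the inputs and the outputs are arbitrary.

Two conclusions follow: (i) illuminations chosen in advance can enforce no constraint on the interior fields, in the sense of Remark~\ref{rem:constraints}, beyond linear independence; and (ii) at a fixed frequency, any uniqueness theorem for QTAT with finitely many illuminations must restrict the media or let the illuminations depend on them.

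Section~\ref{sec:results} states the two theorems and derives the second from the first. Section~\ref{sec:ell} extends the target fields so that they satisfy an ellipticity condition. Section~\ref{sec:approx} builds an approximate converter from geometric optics solutions, and Section~\ref{sec:exact} makes it exact.

\section{Presentation of the problem and main results}\label{sec:results}

Let $\Omega\subset\R^3$ be a bounded connected open set with smooth boundary, and let $\omega>0$. We write
\[
q=\omega^2n+i\omega\sigma,\qquad \mL_qE=\curl\curl E-qE .
\]
We call $q$ \emph{admissible} if $q\in C^\infty(\overline\Omega)$ and $n>1$, $\sigma>0$ on $\overline\Omega$. An \emph{illumination} is a tangential field $f\in H^{1/2}(\partial\Omega;\C^3)$. The solution of \eqref{eq:max} is denoted by $E^q_f$, and $H^q_f=\sigma|E^q_f|^2$. The product $a\cdot b$ on $\C^3$ is bilinear.

We use the following standard facts; see \cite{Monk,AC}. Let $G$ be a smooth bounded domain and let $q\in L^\infty(G)$ have imaginary part bounded below by a positive constant. By the Lax--Milgram lemma, the problem $\mL_qW=S$ with prescribed $\nu\times W$ is well posed in $H(\mathrm{curl},G)$. Testing with $\overline W$ gives
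\begin{equation}\label{eq:energy}
\int_G \im q\,|W|^2\le\int_G\frac{|S|^2}{\im q}\qquad\text{if }\nu\times W=0\text{ on }\partial G .
\end{equation}
Green's formula reads
\begin{equation}\label{eq:green}
\int_G(\mL_qW\cdot V-W\cdot\mL_qV)=\int_{\partial G}\big((\nu\times\curl W)\cdot V-(\nu\times\curl V)\cdot W\big).
\end{equation}
When $q$ is smooth, boundary data in $H^{1/2}$ give solutions in $H^1$, and solutions are smooth up to the boundary wherever the data are. We then also set
\begin{equation}\label{eq:P}
P_qE:=\Delta E+\nabla(E\cdot\nabla\log q)+qE=-\mL_qE+\nabla u,\qquad u=q^{-1}\dvg(qE).
\end{equation}
If $\mL_qE=0$, then $u=0$ and $P_qE=0$. Hence $E$ satisfies interior elliptic estimates and is analytic wherever $q$ is. It has the unique continuation property from open sets, and from the vanishing of $\nu\times E$ and $\nu\times\curl E$ on a boundary component. Conversely, taking the divergence in \eqref{eq:P} shows that
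\begin{equation}\label{eq:u}
P_qE=0\quad\Longrightarrow\quad\Delta u+qu=0 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $D\Subset\Omega$ be a domain bounded by a real-analytic surface diffeomorphic to a sphere. Let $q_0$ be admissible and real-analytic near $\partial D$. Let $f_1,\dots,f_J$ be linearly independent illuminations, and let $U_1,\dots,U_J$ be solutions of $\mL_{q_0}U_j=0$ near $\overline D$ that are linearly independent in $D$. Then for every $\delta>0$ there are a constant $c>0$ and an admissible $q$, equal to $q_0$ outside $\{0<\operatorname{dist}(x,D)<\delta\}$, such that
\[
E^q_{f_j}=c\,U_j\quad\text{in }D,\qquad 1\le j\le J .
\]
\end{theorem}

The linear independence of the $U_j$ is necessary, by unique continuation. Here is the consequence for QTAT.

\begin{theorem}\label{thm:qtat}
Let $\mathcal F$ be a finite-dimensional space of illuminations, let $q_0$ be admissible, let $B\Subset B'\subset\Omega$ be balls, and let $M>0$. Let $\mathcal S$ be the set of radial real functions $s\in C_c^\infty(B)$ with $|\partial_r^2s|\le M$. There are admissible media $q_s=\omega^2n_s+i\omega\sigma_s$, $s\in\mathcal S$, such that:
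\begin{enumerate}
\item all $q_s$ coincide outside $B$, and they equal the given medium outside $B'$;
\item $\sigma_s=e^s$ in $B$;
\item for every $f\in\mathcal F$, the function $H_f^{q_s}$ on $\Omega$ is independent of $s$, and so is the field $E^{q_s}_f$ on $\Omega\setminus B$.
\end{enumerate}
\end{theorem}

Since $\mathcal F$ is a complex vector space, the cross terms $\sigma E_f\cdot\overline{E_{f'}}$ agree as well. So do all electromagnetic boundary measurements made with $f\in\mathcal F$.

\begin{proof}[Proof of Theorem~\ref{thm:qtat}, assuming Theorem~\ref{thm:main}]
Let $B=\{r<R\}$, $r=|x|$. If $Y$ is a homogeneous harmonic polynomial of degree $m\ge1$, the field $x\times\nabla Y$ is harmonic, homogeneous of degree $m$, divergence free and orthogonal to $x$. Thus for a smooth radial function $w$ without zeros,
\begin{equation}\label{eq:TE}
U=w\,x\times\nabla Y\quad\text{solves}\quad\mL_qU=0\quad\text{with}\quad q=-\frac{\Delta_Nw}{w},
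\end{equation}
where $\Delta_N=\partial_r^2+\frac{N-1}r\partial_r$ and $N=2m+3$. For $w=\rho e^{-i\vartheta}$ this means
\begin{equation}\label{eq:radial}
\omega^2n=\vartheta'^2-\frac{\Delta_N\rho}\rho,\qquad \omega\sigma\rho^2=r^{1-N}(r^{N-1}\rho^2\vartheta')' .
\end{equation}
For $s\in\mathcal S$ define $w_s$ by
\[
\rho=e^{-\psi},\quad\psi=Mr^2+\frac s2,\qquad
\vartheta'=\omega\rho^{-2}\,r\int_0^1t^{N-1}e^{-2Mr^2t^2}dt,\quad\vartheta(R)=0 .
\]
Then $w_s$ is smooth and equals $w_0$ near $\partial B$. By \eqref{eq:radial}, $\sigma_s|w_s|^2=e^{-2Mr^2}$, so $\sigma_s=e^s$. Moreover
\[
\omega^2n_s\ge\Delta_N\psi-\psi'^2\ge\tfrac32NM-(\tfrac52MR)^2\quad\text{on }\overline B .
\]
Fix $m$ so large that the right side exceeds $\omega^2$ and $2m+1\ge J=\dim\mathcal F$.

The medium associated with $w_0$ is analytic and admissible near $\overline B$. Join it to the given medium by a cutoff inside $B'$. Take a basis $f_j$ of $\mathcal F$ and independent harmonics $Y_j$ of degree $m$. Theorem~\ref{thm:main} provides a change of the medium in $B'\setminus\overline B$ after which $E_{f_j}=c\,w_0\,x\times\nabla Y_j$ in $B$. Now replace $w_0$ by $w_s$ in $B$, both in these fields and in the formula \eqref{eq:TE} for $q$. The new fields solve \eqref{eq:max} for the new medium and the same illuminations. Nothing has changed outside $B$, and $\sigma_s|w_s|^2$ does not depend on $s$.
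\end{proof}

\begin{remark}\label{rem:constraints}
Consider a condition on $J$ fields in a ball that is invariant under a common positive factor. If it fails for one linearly independent family of solutions in an analytic admissible medium, then by Theorem~\ref{thm:main} no $J$ independent illuminations enforce it in all media. For example, the fields \eqref{eq:TE} vanish to order $m$ at the center, and every determinant $\det(E_i,E_j,E_k)$ vanishes throughout $B$. In the linearized system of \cite{BZ}, ellipticity requires that the numbers $|E_j\cdot\xi|^2$ not all vanish for $\xi\ne0$. They do vanish for $\xi=x$, so that system is elliptic at no point of $B$.
\end{remark}

\begin{remark}
The same media give non-uniqueness in electro-seismic imaging \cite{CY}, where the data are $LE_f$ with an unknown coupling coefficient $L>0$. Starting from $w_0$, keep $\vartheta$ and replace $(\rho,L)$ by $(e^{-s}\rho,e^sL)$, with $s\in\mathcal S$ small in $C^2$. The data are unchanged for $f\in\mathcal F$, while $\omega\sigma$ changes by $-2\vartheta's'$.
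\end{remark}

\begin{remark}
The construction gives no upper bound on the contrast of the coating and no lower bound on $c$. It does not address classes of media with prescribed a priori bounds, adaptively chosen illuminations, or several frequencies.
\end{remark}

We outline the proof of Theorem~\ref{thm:main}. Adding $p$ to $q$ creates, to first order, the sources $pU_j$. One function $p$ must therefore steer $J$ fields. By duality, $J$ solutions $V_j$ must be recovered from the single function
\begin{equation}\label{eq:g}
g=\sum_{j=1}^JU_j\cdot V_j .
\end{equation}
This can fail for the given $U_j$. We first extend them outside $D$, through a modified medium, to a surface on which the problem is elliptic. This step is in the spirit of Coron's return method \cite{Cor}, and recovering $V$ by differentiating $g$ is related to the algebraic elimination in \cite{CL,IMOT}. We then reach the extended fields approximately, with a layer of high index whose rays carry the field from one face to the other along prescribed curves. As in \cite{ABD}, three dimensions leave room for these curves to be disjoint. Finally, we remove the error by corrections in shells that accumulate on the surface. This adapts the strategy of Lebeau and Robbiano \cite{LR}, and its nonlinear form \cite{LTT}, with distance in the role of time.

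From now on, $d$ is the signed distance to $\partial D$, positive outside, and
\[
D_t=\{d<t\},\qquad\Sigma_t=\{d=t\},\qquad\nu=\nabla d\ \text{ near }\partial D .
\]
We decrease $\delta$ so that $\overline D_\delta\subset\Omega$ and $d$ is analytic on $\{|d|\le\delta\}$. The surfaces $\Sigma_t$ are identified along normal lines. Letters such as $U$ and $V$ without an index denote $J$-tuples.

\section{Ellipticity}\label{sec:ell}

For a constant vector $\zeta\in\C^3$, define an operator on vector fields by
\[
\mD_\zeta e=2(\zeta\cdot\nabla)e-(\zeta\cdot e)\nabla\log q .
\]
Let $X_t$ be the compact real-analytic manifold of all $(x,\xi,\alpha,\beta)$, where $x\in\Sigma_t$, $\xi$ is a real unit tangent vector at $x$, and $(\alpha,\beta)$ is a unit vector of $\C^J\times\C^J$. Put $\zeta=\nu(x)+i\xi$ and $\eta=\nu(x)\times\xi$. These two vectors form a basis of $\{v:\zeta\cdot v=0\}$. Given $q$ and $U$ near $\Sigma_t$, define functions on $X_t$ by
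\begin{equation}\label{eq:Theta}
\Theta_k=\sum_{j=1}^J(\mD_\zeta^kU_j)(x)\cdot(\alpha_j\zeta+\beta_j\eta),\qquad k\ge0 .
\end{equation}
We say that $(q,U)$ is \emph{elliptic on $\Sigma_t$} if finitely many of the $\Theta_k$ have no common zero. This property is stable under small changes of $t$, and of $(q,U)$ in $C^\infty$. We shall see in Section~\ref{sec:exact} that $\Theta_k$ is the principal symbol of $V\mapsto\Delta^kg$.

\begin{proposition}\label{prop:ell}
In the setting of Theorem~\ref{thm:main}, there are $r\in(0,\delta/3)$ and an admissible $q_1$ with the following properties. The medium $q_1$ equals $q_0$ outside $\{0<d<3r\}$ and is analytic in $\{r/2<d<2r\}$. The fields $U_j|_D$ extend to solutions of $\mL_{q_1}U_j=0$ in $D_{2r}$, and $(q_1,U)$ is elliptic on $\Sigma_r$.
\end{proposition}

We first work with analytic germs along $\Sigma_0$. Let $q$ be analytic and nowhere zero near $\Sigma_0$. Let $U_j$ be solutions of $\mL_qU_j=0$ near $\Sigma_0$ whose Cauchy data $(U_j,\partial_\nu U_j)|_{\Sigma_0}$ are linearly independent. For an integer $N\ge3$ and a polynomial $p$, set
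\begin{equation}\label{eq:mod}
\tilde q=q\exp(d^Np).
\end{equation}
Let $\tilde U_j$ be the Cauchy--Kovalevskaya solution of $P_{\tilde q}\tilde U_j=0$ with the Cauchy data of $U_j$. Since $P_{\tilde q}U_j=O(d^{N-2})$, we have $\tilde U_j-U_j=O(d^N)$. Thus $\dvg(\tilde q\tilde U_j)$ has zero Cauchy data, and $\mL_{\tilde q}\tilde U_j=0$ by \eqref{eq:P} and \eqref{eq:u}. Also, the functions $\Theta_k$ on $X_0$ with $k<N$ are the same for $(\tilde q,\tilde U)$ as for $(q,U)$.

\begin{lemma}\label{lem:point}
For each point of $X_0$ and each $N\ge3$, there is a polynomial $p$ such that some $\Theta_k$ of $(\tilde q,\tilde U)$ does not vanish at that point.
\end{lemma}

\begin{proof}
Suppose not. Choose coordinates in which the base point is $0$, $\nu=(0,0,1)$, $\zeta=(i,0,1)$ and $\eta=(0,1,0)$. Put $E=\sum\alpha_jU_j$ and $E'=\sum\beta_jU_j$. As $\Sigma_0$ is connected, the germs of $E$ and $E'$ at $0$ are not both zero. Let $m$ be the smaller of their orders of vanishing, and let $Q,Q'$ be their Taylor terms of degree $m$. These polynomial fields are harmonic and divergence free, and they are not both zero.

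\emph{Step 1: scaling.} Let $h=x_3^Nh_0$ with $h_0$ a polynomial, and take $p(x)=\eps^{-N}h_0(x/\eps)$. As $\eps\to0$, every Taylor coefficient converges in
\[
d(\eps x)/\eps\to x_3,\qquad \tilde q(\eps x)\to q(0)e^{h(x)},\qquad \eps^{-m}E(\eps x)\to Q(x).
\]
Each Taylor coefficient of a Cauchy--Kovalevskaya solution depends continuously on finitely many Taylor coefficients of the data. So the coefficients of $\eps^{-m}\tilde E(\eps x)$ converge to those of the solution of $\Delta E^h+\nabla(E^h\cdot\nabla h)=0$ that has the Cauchy data of $Q$ on $\{x_3=0\}$. This solution is $E^h=Q+\nabla u$, where
\[
\Delta u+\nabla h\cdot(Q+\nabla u)=0,\qquad u=\partial_3u=0\ \text{ on }\{x_3=0\}.
\]
Indeed, $Q+\nabla u$ solves the equation, and $u=O(x_3^{N+1})$. Define $E'^h=Q'+\nabla u'$ in the same way.

Let $a(t)$ and $b(t)$ be the solutions of $2\dot v=-(v\cdot\nabla h(t\zeta))\,\zeta$ with initial values $\zeta$ and $\eta$. For any such $v$ and any field $e$,
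\[
2\frac{d}{dt}\big(e(t\zeta)\cdot v(t)\big)=(\mD_\zeta e)(t\zeta)\cdot v(t),
\]
where $\mD_\zeta$ is formed with $e^h$. The dilation multiplies $\Theta_k$ by a power of $\eps$. Our assumption therefore gives, as a power series in $t$,
\begin{equation}\label{eq:line}
E^h(t\zeta)\cdot a(t)+E'^h(t\zeta)\cdot b(t)=0\qquad\text{for all }h\in x_3^N\C[x].
\end{equation}

\emph{Step 2: second variation.} Take $h=s_1h_1+s_2h_2$, and let $\Phi[h_1,h_2](t)$ be the coefficient of $s_1s_2$ on the left of \eqref{eq:line}. Let $\mG$ be the inverse of $\Delta$ with zero Cauchy data on $\{x_3=0\}$. It maps polynomials to polynomials. The coefficients of $s_i$ and of $s_1s_2$ in $u$ are
\[
u_i=-\mG(\nabla h_i\cdot Q),\qquad u_{12}=-\mG(\nabla h_1\cdot\nabla u_2+\nabla h_2\cdot\nabla u_1).
\]
Those of $a$ and $b$ are iterated integrals of $\nabla h_i$ along the line $t\zeta$.

Restrict all polynomials to the real subspace $\Pi=i\R\times i\R\times\R$ of $\C^3$, which contains $t\zeta$ for real $t$. On $\Pi$, the operator $\Delta$ is the wave operator with time $x_3$. For $x_3\ge0$, $\mG$ is given by Duhamel's formula, with kernel
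\[
\Gamma(x)=\frac1{2\pi}(x\cdot x)^{-1/2}\ \text{ in the forward cone},\qquad\Gamma=0\ \text{ elsewhere}.
\]
Hence for $t>0$ the bilinear expression $\Phi[h_1,h_2](t)$ extends continuously to $C^\infty(\Pi)\times C^\infty(\Pi)$. Polynomials are dense in $C^\infty(\Pi)$, so it vanishes for all $h_1,h_2\in C_c^\infty(\Pi\cap\{x_3>0\})$.

Take $t>0$ and $x,y\in\Pi$ such that $x_3>0$ and both $y-x$ and $t\zeta-y$ lie in the open forward cone. Such triples form a nonempty open set, and for them $x,y\notin\R\zeta$. Let $h_1$ and $h_2$ be approximate identities at $x$ and $y$. They vanish near $\R\zeta$, so
\[
\Phi[h_1,h_2](t)=\zeta\cdot\nabla u_{12}(t\zeta)+\eta\cdot\nabla u'_{12}(t\zeta).
\]
We have $u_1=-\Gamma*\dvg(h_1Q)$. Since $u_2=0$ near $x$ and $\Delta u_1=0$ near $y$, we also have $u_{12}=-\Gamma*\dvg(h_2\nabla u_1)$. Inside the cone, $\nabla^2\Gamma(w)$ is a nonzero multiple of
\[
\T(w)=3w\otimes w-(w\cdot w)I .
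\]
Passing to the limit, we find
\begin{equation}\label{eq:double}
\zeta\cdot\T(y-t\zeta)\T(y-x)Q(x)+\eta\cdot\T(y-t\zeta)\T(y-x)Q'(x)=0 .
\end{equation}
This is a polynomial identity, so it holds for all $t\in\C$ and $x,y\in\C^3$.

\emph{Step 3: conclusion.} Put $y=x+sz$ in \eqref{eq:double}, divide by $s^2$ and let $s\to0$. We get $\operatorname{tr}(\T(z)S)=0$ for all $z$, where
\[
S=3\,w\odot\big((\zeta\cdot x)Q+(\eta\cdot x)Q'\big)-(w\cdot w)\big(\zeta\odot Q+\eta\odot Q'\big),\qquad w=x-t\zeta,
\]
and $\odot$ is the symmetric product. Hence $S$ is a multiple of $I$. A symmetric product has rank at most two, so it is a multiple of $I$ only if one factor is zero.

Fix $x$ with $\zeta\cdot x\ne0$. Then $w\ne0$, and $w\cdot w=x\cdot x-2t\,\zeta\cdot x$ vanishes for exactly one $t$. That value gives $(\zeta\cdot x)Q+(\eta\cdot x)Q'=0$. Any other value then shows that $\big((\zeta\cdot x)\eta-(\eta\cdot x)\zeta\big)\odot Q'$ is a multiple of $I$. Thus $Q'(x)=0$ and $Q(x)=0$ on a dense set, a contradiction.
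\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ell}]
The Cauchy data of the given $U_j$ are independent by unique continuation. Start with $(q_0,U)$ and $N=3$. If the functions $\Theta_k$, $k<N$, have a common zero on $X_0$, apply Lemma~\ref{lem:point} at that zero. Replace $(q,U)$ by $(\tilde q,\tilde U)$, increase $N$ beyond the index given by the lemma, and repeat. Each step keeps the earlier functions $\Theta_k$, $k<N$, and strictly decreases their common zero set. The ideals generated by their real and imaginary parts thus increase strictly. The ring of real-analytic functions on a compact real-analytic manifold is Noetherian \cite{Fr}, so the process stops. We obtain $\hat q=q_0\exp(d^3\hat p)$, with $\hat p$ analytic near $\Sigma_0$, and solutions $\hat U_j$ with the Cauchy data of $U_j$, such that $(\hat q,\hat U)$ is elliptic on $\Sigma_0$. It is then elliptic on $\Sigma_r$ for all small $r$.

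It remains to join $q_0$ smoothly to $\hat q$. Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. Put
\[
q^\eps=q_0\exp\big(\chi(d/\eps)d^3\hat p\big).
\]
In normal coordinates, the coefficients of $P_{q^\eps}$ are smooth in $d$ and holomorphic in the tangential variables on a fixed complex neighborhood. For $d\ge0$ they converge there uniformly to those of $P_{\hat q}$, because $\chi(d/\eps)d^3\to d^3$ in $C^2$.

We use the linear Cauchy--Kovalevskaya theorem in the form of Nagumo and Ovsyannikov \cite[\S17]{Tr}. It requires only continuity in the normal variable. The interval of existence depends only on the complex neighborhood and on bounds for the coefficients, and the unique solution depends continuously on the coefficients. Hence for some small $r$ independent of $\eps$, there are solutions of $P_{q^\eps}U^\eps_j=0$ in $\{0\le d\le2r\}$ with the Cauchy data of $U_j$, and $U_j^\eps\to\hat U_j$ uniformly.

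These solutions equal $U_j$ for $d<\eps/2$, so they extend $U_j|_D$. By \eqref{eq:u} and unique continuation, $\mL_{q^\eps}U_j^\eps=0$ in $D_{2r}$. For $\eps<r/2$ we have $q^\eps=\hat q$ where $d>r/2$, so the convergence holds in $C^\infty$ near $\Sigma_r$. Thus $(q^\eps,U^\eps)$ is elliptic on $\Sigma_r$ for small $\eps$. Define $q_1$ by cutting off the exponent between $d=2r$ and $d=3r$. The exponent is $O(r^3)$, so $q_1$ is admissible if $r$ was chosen small.
\end{proof}

\section{Approximate conversion: geometric optics solutions}\label{sec:approx}

This section uses no analyticity. The illuminations $f_j$ are linearly independent.

\begin{proposition}\label{prop:approx}
Let $q$ be admissible, let $0<r'<a<\delta$, and let $U_1,\dots,U_J$ solve $\mL_qU_j=0$ near $\overline D_{r'}$. For every $\eps>0$ there are $c>0$ and an admissible $\tilde q$, equal to $q$ outside $\{a<d<\delta\}$, such that
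\[
\big\|\big(c^{-1}E^{\tilde q}_{f_j}-U_j\big)_{j}\big\|_{L^2(D_{r'})}<\eps .
\]
\end{proposition}

Fix $b\in(a,\delta)$, and put $A=\{a<d<b\}$ and $G=\Omega\setminus\overline D_b$. We shall fill $A$ with a medium of high index, which from outside is close to a perfect conductor. Accordingly, define $F_j$ and the surface currents $K_j$ by
\[
\mL_qF_j=0\text{ in }G,\quad\nu\times F_j=f_j\text{ on }\partial\Omega,\quad\nu\times F_j=0\text{ on }\Sigma_b,\qquad K_j=\nu\times\curl F_j|_{\Sigma_b}.
\]
On complex tangent vectors, $\nu\times$ has eigenvalues $\pm i$. Let $\pi_\pm$ be the spectral projections, whose ranges are the two circular polarizations. Note that $\pi_\pm v\cdot\pi_\pm v'=0$. The layer will not mix these polarizations, so we need each of them to distinguish the illuminations.

\begin{lemma}\label{lem:hel}
After an arbitrarily small change of $q$, compactly supported in $\{b<d<\delta\}$, each of the families $(\pi_+K_j)_j$ and $(\pi_-K_j)_j$ is linearly independent.
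\end{lemma}

\begin{proof}
Linear independence is an open condition, so we may treat the two signs one after the other. Consider $\pi_+$. Among all changes of sup norm less than a small constant, choose one for which the rank of $(\pi_+K_j)_j$ is maximal. Suppose that $\pi_+K=0$ for a nontrivial combination $F=\sum c_jF_j$, $K=\sum c_jK_j$.

Differentiate in a direction $p\in C_c^\infty(\{b<d<\delta\})$. Then $\mL_q\dot F=pF$, and $\nu\times\dot F=0$ on $\partial G$. By maximality of the rank, $\pi_+\dot K$ lies in the span of the $\pi_+K_j$. Let $\psi=\pi_-\psi$ be a smooth tangential field on $\Sigma_b$ with
\begin{equation}\label{eq:orth}
\int_{\Sigma_b}K_j\cdot\psi=0,\qquad1\le j\le J .
\end{equation}
Let $V_\psi$ solve $\mL_qV_\psi=0$ in $G$, with tangential part $\psi$ on $\Sigma_b$ and $0$ on $\partial\Omega$. By \eqref{eq:green},
\[
\int_GpF\cdot V_\psi=-\int_{\Sigma_b}\dot K\cdot\psi=0 .
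\]
As $p$ is arbitrary, $(F\cdot\nu)(V_\psi\cdot\nu)=0$ on $\Sigma_b$.

We claim that $F\cdot\nu=0$ on $\Sigma_b$. Otherwise it has no zero on some open set $O\subset\Sigma_b$. Take an open $O'\Subset O$, and consider the infinite-dimensional space of $\psi$ as above with support in $O'$. The function $v=V_\psi\cdot\nu$ vanishes on $O$. By \eqref{eq:P}, near $\Sigma_b$ we have $\|\Delta v\|_{L^2}\le C\|V_\psi\|_{H^1}\le C\|\psi\|_{H^{1/2}}$. Boundary regularity bounds $v$ in $H^2$ near $\overline{O'}$ by $C\|\psi\|_{H^{1/2}}$. On $O$, the equation $\dvg(qV_\psi)=0$ reads
\[
\operatorname{div}_\Sigma\psi=-\partial_\nu v-\psi\cdot\nabla\log q .
\]
Thus $\|\operatorname{div}_\Sigma\psi\|_{H^{1/2}}\le C\|\psi\|_{H^{1/2}}$. The surface curl obeys the same bound, since $\nu\times\psi=-i\psi$. Hence $\|\psi\|_{H^{3/2}}\le C\|\psi\|_{H^{1/2}}$, which is impossible on an infinite-dimensional space. The claim follows.

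Now $\operatorname{div}_\Sigma K=-\nu\cdot\curl\curl F=-qF\cdot\nu=0$. Since $\nu\times K=-iK$, the surface curl of $K$ vanishes too. As $\Sigma_b$ is a sphere, $K=0$. Unique continuation in the connected set $G$ gives $F=0$, contradicting the independence of the $f_j$.
\end{proof}

We assume that this change has been made. Let $\phi\in C^\infty(\overline A;\R)$ have no critical points and equal $d-a$ near $\partial A$. Its gradient lines, which we call rays, run from $\Sigma_a$ to $\Sigma_b$. Define $e_j$ on $\overline A$ by
\begin{equation}\label{eq:transport}
e_j\cdot\nabla\phi=0,\qquad2(\nabla\phi\cdot\nabla)e_j+(\Delta\phi)e_j\in\C\,\nabla\phi,\qquad e_j=K_j\text{ on }\Sigma_b .
\end{equation}
Along each ray, $e_j$ is a positive factor, independent of $j$, times the parallel transport of $K_j$ in the normal bundle of the ray. This is the classical law of geometric optics \cite[\S3.1]{BW}. Put $l=b-a$. For a tangential field $\psi$ on $\Sigma_a$, let $\mP\psi$ be the solution of $\mL_qE=0$ in $D_a$ with tangential part $\psi$.

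\begin{lemma}\label{lem:wkb}
Let $\kappa\in C^\infty(\overline A)$ be constant on rays, with $\im\kappa>0$. Let $q_\tau=|\nabla\phi|^2(\tau^2+2\tau\kappa)$ in $A$ and $q_\tau=q$ elsewhere. As $\tau\to\infty$ with $\tau l\in2\pi\mathbb N$,
\[
\tau E^{q_\tau}_{f_j}\longrightarrow\mP\Big(\frac{e_j}{\sin\kappa l}\Big|_{\Sigma_a}\Big)\quad\text{in }L^2(D_a).
\]
\end{lemma}

\begin{proof}
Put $e=e_j/\sin\kappa l$ and $e_\pm=\frac12\exp(\pm i\kappa\phi)\,e$. For a field $v$ with $v\cdot\nabla\phi=0$,
\begin{multline}\label{eq:wkb}
\exp(\mp i\tau\phi)\,\mL_{q_\tau}\big(\exp(\pm i\tau\phi)v\big)\\
=\pm i\tau\big((\dvg v)\nabla\phi-(\Delta\phi)v-2(\nabla\phi\cdot\nabla)v\big)-2\tau\kappa|\nabla\phi|^2v+\curl\curl v .
\end{multline}
For $v=e_\pm$, \eqref{eq:transport} shows that the right side is $\tau\beta_\pm\nabla\phi+O(1)$, with smooth scalars $\beta_\pm$ independent of $\tau$. Define in $A$
\[
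Z=\tau^{-1}\sum_\pm\exp(\pm i\tau\phi)\Big(e_\pm+\frac{\beta_\pm\nabla\phi}{\tau|\nabla\phi|^2}\Big).
\]
The longitudinal terms cancel $\tau\beta_\pm\nabla\phi$, so $\mL_{q_\tau}Z=O(\tau^{-1})$. The leading part of $Z$ is $\tau^{-1}\cos((\tau+\kappa)\phi)\,e$. The tangential part of $Z$ is $\tau^{-1}e$ on $\Sigma_a$ and $\tau^{-1}\cos(\kappa l)\,e$ on $\Sigma_b$. Moreover, in every $C^k$ norm on the surfaces,
\[
\nu\times\curl Z=O(\tau^{-1})\ \text{ on }\Sigma_a,\qquad\nu\times\curl Z=K_j+O(\tau^{-1})\ \text{ on }\Sigma_b .
\]

Extend $Z$ to $D_a$ and to $G$ by solving $\mL_qZ=0$ with these tangential parts and with $\nu\times Z=f_j$ on $\partial\Omega$. Then $Z=\tau^{-1}\mP e$ in $D_a$ and $Z=F_j+O(\tau^{-1})$ in $G$. So the jumps of $\nu\times\curl Z$ across $\partial A$ are $O(\tau^{-1})$ in every $C^k$. We remove them by adding $\tau^{-2}\sin(\tau\phi)v_\tau$ in $A$, where $v_\tau\cdot\nabla\phi=0$ and $v_\tau$ is bounded in $C^2$. This term vanishes on $\partial A$, and there it contributes $-\tau^{-1}v_\tau$ to $\nu\times\curl Z$. By \eqref{eq:wkb} it contributes $O(\tau^{-1})$ to $\mL_{q_\tau}Z$.

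Now $\mL_{q_\tau}Z$, taken in $\Omega$, is a function of size $O(\tau^{-1})$ supported in $\overline A$. On that set $\im q_\tau\ge\tau/C$. By \eqref{eq:energy}, $\|E^{q_\tau}_{f_j}-Z\|_{L^2(D_a)}=O(\tau^{-3/2})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Let $\mR$ be the closure in $L^2(D_{r'})^J$ of the set of tuples $(c^{-1}E_{f_j}^{\tilde q})_j$ allowed in the statement. We must show that $U\in\mR$.

For $S\in L^2(D_{r'})$, extended by zero, let $V_S$ solve $\mL_qV_S=S$ in $D_a$ with $\nu\times V_S=0$. By \eqref{eq:green},
\begin{equation}\label{eq:dual}
\int_{D_{r'}}S\cdot\mP\psi=\int_{\Sigma_a}(\nu\times\curl V_S)\cdot\psi .
\end{equation}
Since $\|\curl V_S\|_{C^1(\Sigma_a)}\le C\|S\|_{L^2}$, the map $\mP$ extends continuously from the dual of $C^1(\Sigma_a)$ to $L^2(D_{r'})$.

\emph{Step 1: masks.} For large $\tau$, the medium $q_\tau$ is a bounded pointwise limit of admissible media $\chi q_\tau+(1-\chi)q$, with $\chi\in C_c^\infty(A;[0,1])$. The corresponding fields converge in $L^2$, by \eqref{eq:energy} and dominated convergence. So the limit in Lemma~\ref{lem:wkb} lies in $\mR$.

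Take $\kappa l=w+iT$ on $\Sigma_a$, with $w\in C^\infty(\Sigma_a;\C)$. As $T\to\infty$, $\exp(T)/\sin\kappa l\to-2i\exp(iw)$. These limits are dense in $L^1(\Sigma_a)$, because they approximate every nowhere zero simple function. Therefore
\begin{equation}\label{eq:mask}
\big(\mP(\mu e_j)\big)_j\in\mR
\end{equation}
for all $\mu\in L^1(\Sigma_a)$, and then for all finite complex combinations $\mu$ of Dirac masses.

\emph{Step 2: prescribed rays.} A \emph{channel} is a smooth curve $\gamma:[a,b]\to\overline A$ with $d(\gamma(s))=s$ that follows normal lines near its two ends. Let $R_\gamma$ be parallel transport in its normal bundle from $\gamma(b)$ to $\gamma(a)$. This is an oriented isometry of tangent planes, so it commutes with $\pi_\pm$.

Finitely many disjoint channels are rays of a single $\phi$. To see this, use coordinates $(s,w)\in[a,b]\times\R^2$ near $\gamma$, with $s=d$ and with $w=0$ on $\gamma$. The covector dual to $\dot\gamma/|\dot\gamma|^2$ has the form $ds+\lambda(s)\cdot dw$, where $\lambda=0$ near the ends. Put
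\[
\phi=d-a+\chi(w/\eps)\,\lambda(s)\cdot w,
\]
with a cutoff $\chi$ equal to $1$ near $0$. Then $\nabla\phi$ is tangent to $\gamma$, and $\partial_s\phi=1+O(\eps)>0$. For small $\eps$ this can be done near all the channels at once.

By \eqref{eq:mask}, $\mR$ contains every finite complex combination of the tuples
\begin{equation}\label{eq:channel}
\big(\mP\big(\delta_{\gamma(a)}R_\gamma K_j(\gamma(b))\big)\big)_j
\end{equation}
over disjoint channels. Any finite family of channels can be made disjoint by a small perturbation. Indeed, identify $\overline A$ with $S^2\times[a,b]$ so that normal lines are vertical, and apply to each channel a generic small rotation of $S^2$. The rotations that make two given channels meet form a null set in $SO(3)$. Hence $\mR$ contains the closed linear span of all the tuples \eqref{eq:channel}.

\emph{Step 3: the span.} Any $y\in\Sigma_a$ and $y'\in\Sigma_b$ are joined by a channel $\gamma$. Displace a straight piece of $\gamma$ transversally by $\eps w(s)$, where $w\in C_c^\infty(\R;\R^2)$ and $\int\det(\dot w,\ddot w)\neq0$. The unit tangent then makes an extra loop on $S^2$, of signed area $\frac12\eps^2\int\det(\dot w,\ddot w)+o(\eps^2)$. Normal parallel transport is parallel transport on $S^2$ along the unit tangent. So $R_\gamma$ is composed with a rotation by a small nonzero angle. The complex span of the old and the new transport contains $R_\gamma\pi_+$ and $R_\gamma\pi_-$.

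Fix $y$ and vary $y'$. By Lemma~\ref{lem:hel}, the tuples $(R_\gamma\pi_\pm K_j(y'))_j$ span all $J$-tuples of complex tangent vectors at $y$. Thus $\mR$ contains $(\mP\psi_j)_j$ whenever the $\psi_j$ are finite sums of tangential point masses. By taking Riemann sums, the same holds for all smooth $\psi_j$.

We finish with the usual Runge argument. Suppose that $S\in L^2(D_{r'})$ annihilates every $\mP\psi$. By \eqref{eq:dual} and unique continuation, $V_S$ is supported in $\overline D_{r'}$. Then $\int S\cdot U_j=\int V_S\cdot\mL_qU_j=0$. So each $U_j$ is a limit of fields $\mP\psi$, and $U\in\mR$.
\end{proof}

\section{Exact conversion: estimates for adjoint solutions}\label{sec:exact}

Let $r$, $q_1$ and $U$ be given by Proposition~\ref{prop:ell}. For a tuple $V$, let $g$ be as in \eqref{eq:g}, and put
\[
|V|_{t,s}=\|V\|_{H^s(\Sigma_{r+t})}+\|\partial_\nu V\|_{H^{s-1}(\Sigma_{r+t})},\qquad
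[g]_t=\max_{|\alpha|\le M}\ \sup_{\Sigma_{r+t}}|\partial^\alpha g| .
\]
The integer $M$ is fixed in the next lemma.

\begin{lemma}\label{lem:est}
There are $M$, $C$ and tangential differential operators $T_t$ on $\Sigma_{r+t}$, depending smoothly on small $t\geq0$, with the following properties. If $\mL_{q_1}V_j=0$ near $\Sigma_{r+t}$ for all $j$, then
\begin{equation}\label{eq:est}
\sup|T_t(V,\partial_\nu V)|\le C[g]_t,\qquad|V|_{t,2}\le C\big([g]_t+|V|_{t,1}\big).
\end{equation}
The kernel $\mN$ of $T_0$ is finite dimensional. For some $\theta\in(0,r/6)$, each of its elements is the Cauchy data of a tuple of solutions of $\mL_{q_1}V_j=0$ in $\{|d-r|<3\theta\}$.
\end{lemma}

\begin{proof}
Define $B_0V=g$ and $B_{k+1}=\Delta B_k-B_kP_{q_1}$, where $P_{q_1}$ acts on each $V_j$. On solutions, $B_kV=\Delta^kg$. We write principal symbols with $\zeta$ in place of $\nabla$. The first-order part of $P_{q_1}$ has symbol $v\mapsto(v\cdot\nabla\log q_1)\zeta$. Commuting with $\Delta$ applies $2\zeta\cdot\nabla_x$ to a symbol. By induction, $B_k$ has order $k$ and principal symbol
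\[
v\longmapsto\sum_j(\mD_\zeta^kU_j)\cdot v_j .
\]
Consider the list consisting of the operators $V\mapsto\dvg(q_1V_j)$ and of the finitely many $B_k$ required for ellipticity on $\Sigma_r$. For small $t$ and $\zeta=\nu+i\xi$, their symbols are jointly injective. Indeed, the first ones force $v_j=\alpha_j\zeta+\beta_j\eta$, and the others are then given by \eqref{eq:Theta}. By homogeneity the same holds for $\zeta=-\nu+i\xi$.

Add to the list the operator $\partial_\nu B$ for each of its members $B$. Use $P_{q_1}V_j=0$ to eliminate normal derivatives of order two and higher. An operator of order $k$ then becomes $B'V+B''\partial_\nu V$ on $\Sigma_{r+t}$, with $B'$ and $B''$ tangential of orders $k$ and $k-1$. These are the rows of $T_t$. Their values on solutions are $0$, $\Delta^kg$ or $\partial_\nu\Delta^kg$, which gives the first bound in \eqref{eq:est} for large $M$.

Let $b$ be the symbol of $B$, and write Cauchy data as $(v^++v^-,v^+-v^-)$. At a unit covector $\xi$, the rows coming from $B$ and $\partial_\nu B$ have symbols
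\[
b(\nu+i\xi)v^+\pm b(-\nu+i\xi)v^- .
\]
If all these vanish, then $v^\pm=0$. So $T_t$ has injective symbol in the Douglis--Nirenberg sense. A left parametrix on the closed surface gives the second bound in \eqref{eq:est}, and shows that $\mN$ is finite dimensional and consists of smooth functions.

Let $T^{(i)}$ be the rows of $T_0$, let $k_i$ be their orders, and let $k=\max k_i$. The elements of $\mN$ are annihilated by $\sum_iT^{(i)*}(1-\Delta_\Sigma)^{k-k_i}T^{(i)}$. This is a square Douglis--Nirenberg elliptic system with analytic coefficients, so its solutions are analytic \cite[Ch.~6]{Morrey}. By the Cauchy--Kovalevskaya theorem, a basis of $\mN$ extends to solutions of $P_{q_1}V_j=0$ in a common shell. The divergence rows and \eqref{eq:u} show that these solve $\mL_{q_1}V_j=0$.
\end{proof}

We remove the kernel $\mN$ with a small, strongly conducting inclusion. Put $a=r+3\theta$. Fix a closed ball $B_*\subset\{r+\theta<d<r+2\theta\}$ and a smooth $\chi_*\ge0$ that is positive exactly in its interior. For $\Lambda\geq 1$, let $\mathcal M_\Lambda$ be the set of admissible $q$ with
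\[
|q-q_1-i\Lambda\chi_*|\le1/\Lambda\quad\text{in }D_a .
\]
No bound is imposed outside $D_a$, where the layer of Section~\ref{sec:approx} will be placed.

\begin{lemma}\label{lem:obs}
The following holds for all large $\Lambda$. Let $0<t\le1/\Lambda$, and let $q\in\mathcal M_\Lambda$ equal $q_1$ near $\Sigma_{r+t}$. Let $V$ be a tuple of $H(\mathrm{curl})$ solutions of $\mL_qV_j=0$ in a neighborhood of $\Omega\setminus D_{r+t}$ in $\Omega$, with $\nu\times V_j=0$ on $\partial\Omega$. Then
\[
|V|_{t,1}\le\Lambda[g]_t .
\]
\end{lemma}

\begin{proof}
Otherwise there are $\Lambda_m\to\infty$, $t_m\to0$, media $q^m$ and tuples $V^m$ with $|V^m|_{t_m,1}=1$ and $[g^m]_{t_m}\to0$. By \eqref{eq:est}, along a subsequence the Cauchy data converge in $H^1\times L^2$ to a nonzero element of $\mN$. Let $V^0\ne0$ be its extension to $\{|d-r|<3\theta\}$.

Test the equation with $\overline{V^m}$ on $\Omega\setminus D_{r+t_m}$ and take the imaginary part. The boundary term is bounded, so
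\[
\int_{\Omega\setminus D_{r+t_m}}\im q^m\,|V^m|^2\le C .
\]
Thus $V^m$, extended by zero to $D_{r+t_m}$, has a subsequence converging weakly in $L^2(D_a)$ to some $V$. We have $V=0$ in $B_*$, because $\Lambda_m\int\chi_*|V^m|^2\le C$.

Next test with $\chi^2\overline{V^m}$, where $\chi\in C_c^\infty(D_a)$ equals $1$ on $D_{r+2\theta}$, and take the real part. Since $\re q^m$ is bounded in $D_a$, this bounds $\chi\curl V^m$ in $L^2(\Omega\setminus D_{r+t_m})$. Hence $V\in H(\mathrm{curl})$ near $B_*$.

Apply \eqref{eq:green} in $\Omega\setminus D_{r+t_m}$ to $V^m$ and a test field supported in $\{|d-r|<3\theta\}\setminus B_*$. The boundary terms converge to those of $V^0$ on $\Sigma_r$. It follows that $V-1_{\{d>r\}}V^0$ is annihilated by $\mL_{q_1}$ in the connected set $\{|d-r|<3\theta\}\setminus B_*$. It vanishes for $d<r$, hence everywhere in that set.

So $V=V^0$ just outside $B_*$ and $V=0$ inside. As $V\in H(\mathrm{curl})$, we get $\nu\times V^0=0$ on $\partial B_*$. But $V^0$ also solves $\mL_{q_1}V^0_j=0$ in $B_*$, so it vanishes there by \eqref{eq:energy}. By unique continuation $V^0=0$, a contradiction.
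\end{proof}

Fix such a $\Lambda$, large enough that $\im q$ has a uniform positive lower bound on $D_a$ for $q\in\mathcal M_\Lambda$. The constants below depend only on $q_1$, $U$, $\Lambda$ and the geometry. This includes those obtained from \eqref{eq:energy}, since we apply it only to sources in $D_a$ and to norms on $D_a$. For $c>0$ define the error
\[
\mathcal E(q,t)=\big\|\big(c^{-1}E^q_{f_j}-U_j\big)_j\big\|_{L^2(D_{r+4t})}.
\]

\begin{lemma}\label{lem:step}
There are $N$, $C_s$ and $t_*>0$, independent of $c$, with the following property. Let $0<t\le t_*$, let $q\in\mathcal M_\Lambda$ equal $q_1$ in $D_{r+4t}$, and suppose that $\eps:=\mathcal E(q,t)\le t^{2N+2}$. Then there is a smooth $p$, supported in $\{|d-r-2t|\le t/2\}$, such that $q+p\in\mathcal M_\Lambda$ and
\[
|p|\le t,\qquad\|p\|_{C^s}\le C_st^{-N(s+1)}\eps\quad(s=0,1,\dots),\qquad\mathcal E(q+p,t/4)\le t\eps .
\]
\end{lemma}

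\begin{proof}
Put $E_j=c^{-1}E^q_{f_j}$ and $W=E-U$, so that $\mL_{q_1}W_j=0$ in $D_{r+4t}$. For a tuple $S\in L^2(D_{r+t})^J$, let $V$ solve $\mL_qV_j=S_j$ in $\Omega$ with $\nu\times V_j=0$, and let $g_S$ be the associated function \eqref{eq:g}. By \eqref{eq:energy}, $\|V\|_{L^2(D_a)}\le C\|S\|_{L^2}$. Green's formula on $D_{r+2t}$, interior estimates for $W$, and Lemma~\ref{lem:obs} give
\[
\Big|\sum_j\int W_j\cdot S_j\Big|\le C|W|_{2t,1}|V|_{2t,1}\le Ct^{-3}\eps\,[g_S]_{2t}.
\]
By the Hahn--Banach theorem, there is a distribution $p_0$ supported on $\Sigma_{r+2t}$ with
\begin{equation}\label{eq:HB}
|\langle p_0,\varphi\rangle|\le Ct^{-3}\eps\,[\varphi]_{2t},\qquad\langle p_0,g_S\rangle=-\sum_j\int W_j\cdot S_j\quad\text{for all }S .
\end{equation}

Let $p$ be the mollification of $p_0$ at scale $\rho=t^{M+8}$. It has the stated support, and
\[
\|p\|_{C^s}\le C_st^{-3}\rho^{-M-3-s}\eps\le C_st^{-N(s+1)}\eps,\qquad N=3+(M+3)(M+8).
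\]
For small $t_*$ this gives $|p|\le t$ and $q+p\in\mathcal M_\Lambda$. The fields $V_j$ solve $\mL_{q_1}V_j=0$ in $\{r+t<d<r+4t\}$. Interior estimates therefore bound $g_S$ in $C^{M+1}(\{|d-r-2t|\le t/2\})$ by $Ct^{-M-3}\|S\|_{L^2}$. Hence
\begin{equation}\label{eq:moll}
\Big|\int pg_S-\langle p_0,g_S\rangle\Big|\le Ct^{-3}\eps\,\rho\,t^{-M-3}\|S\|_{L^2}=Ct^2\eps\|S\|_{L^2}.
\end{equation}

Write $c^{-1}E^{q+p}_{f_j}=E_j+Y_j$. Then $\mL_{q+p}Y_j=pE_j$ and $\nu\times Y_j=0$ on $\partial\Omega$, so $\|Y\|_{L^2(D_a)}\le C\|p\|_\infty$. Also $\mL_qY_j=p(U_j+W_j+Y_j)$. By \eqref{eq:green} and \eqref{eq:HB},
\[
\sum_j\int(W_j+Y_j)\cdot S_j=\int pg_S-\langle p_0,g_S\rangle+\sum_j\int p\,(W_j+Y_j)\cdot V_j .
\]
Take the supremum over $\|S\|_{L^2}=1$ and use \eqref{eq:moll}. We obtain
\[
\mathcal E(q+p,t/4)\le C\big(t^2\eps+t^{-2N}\eps^2\big)\le2Ct^2\eps\le t\eps
\]
for small $t_*$.
\end{proof}

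\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $t_0\le\min(t_*,4^{-2N-2})$ with $0<4t_0<\theta$, and put $t_k=4^{-k}t_0$. The medium $q_1+i\Lambda\chi_*$ equals $q_1$ near $\overline D_{r+4t_0}$, so the $U_j$ are solutions for it there. Apply Proposition~\ref{prop:approx} to this medium, with $r'=r+4t_0$. We obtain $c>0$ and $q^{(0)}\in\mathcal M_\Lambda$, equal to $q_1$ in $D_{r+4t_0}$, such that $\mathcal E(q^{(0)},t_0)\le t_0^{2N+2}$.

Suppose that $q^{(k)}\in\mathcal M_\Lambda$ equals $q_1$ in $D_{r+4t_k}$ and that $\eps_k:=\mathcal E(q^{(k)},t_k)\le t_k^{2N+2}$. Lemma~\ref{lem:step} gives $q^{(k+1)}=q^{(k)}+p^{(k)}\in\mathcal M_\Lambda$. This medium equals $q_1$ in $D_{r+t_k}=D_{r+4t_{k+1}}$, and
\[
\eps_{k+1}\le t_k\eps_k\le t_{k+1}^{2N+2}.
\]
So the construction continues indefinitely, and $\eps_k\le4^{-k(k-1)/2}$. This decays faster than every power of $t_k$. Hence $\sum_kp^{(k)}$ converges in every $C^s$.

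The medium $q=q^{(0)}+\sum_kp^{(k)}$ is therefore smooth. The supports of the $p^{(k)}$ are disjoint, so at each point $q$ agrees with some $q^{(k)}$, and $q$ is admissible. It equals $q_0$ outside $\{0<d<\delta\}$. By \eqref{eq:energy}, $E_{f_j}^{q^{(k)}}\to E^q_{f_j}$ in $L^2(\Omega)$. Since $\eps_k\to0$, we conclude that $E^q_{f_j}=c\,U_j$ in $D_r$, and in particular in $D$.
\end{proof}

\end{document}
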